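\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}}
\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}
\def\scS{{\mathscr S}}\def\scE{{\mathscr E}}\def\scA{{\mathscr A}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Major arc moments of smooth Weyl sums]{Major arc moments of smooth Weyl sums\\ at the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moment of order $u$ of a smooth Weyl sum of degree $k\ge 3$ and length $P$, taken over the major arcs of height $P^\omega$, is $O(P^{u-k})$ whenever $u>k+1$ and $\omega<2u/(u+8)$. The threshold $k+1$ is best possible, and for $k\ge 7$ it is attained on the classical major arcs. When $\omega<u/(u+2)$, the same bound holds for Weyl sums with arbitrary bounded coefficients.
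\end{abstract}
\maketitle

\section{Introduction}
A classical Weyl sum of degree $k\ge 3$ can be evaluated so accurately on the major arcs that all of its moments of order exceeding $k+1$ are under control there (see \cite[Chapter 4]{Vau1997}). For the smooth Weyl sums that have dominated work on Waring's problem since \cite{Vau1989}, one works instead with upper bounds on all but the narrowest arcs. Br\"udern and Wooley \cite{BW} supplied such bounds for moments of order exceeding $2\lfloor k/2\rfloor+4$, and their theorem serves to prune the major arcs in the recent proof by Chow and Dietmann \cite{CD} that $G(k)\ll k$. In this paper we lower the order to $k+1$, which is best possible. At the same time we widen the arcs considerably, and we show that on somewhat narrower arcs smoothness is not needed at all.

Some notation is required. Fix an integer $k\ge 2$ and write $e(z)={\rm e}^{2\pi{\rm i}z}$. Let $\scA(P,R)$ be the set of natural numbers up to $P$ having no prime factor larger than $R$. When $2\le R\le P$ and $\nu>1$, put
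\[
g(\alpha)=\sum_{x\in\scA(P,R)}e(\alpha x^k)\quad\text{and}\quad
g_\nu(\alpha)=\sum_{\substack{x\in\scA(P,R)\\ x>P/\nu}}e(\alpha x^k).
\]
Let $\kappa$ be the multiplicative function with $\kappa(p^{hk+1})=kp^{-h-1/2}$ and $\kappa(p^{hk+i})=p^{-h-1}$ for $h\ge 0$ and $2\le i\le k$. This is the usual majorant for the normalised complete sum, and $\kappa(q)\ll q^{-1/k}$ when $k\ge 3$. Our first result, proved in \S2, is a pointwise estimate.

\begin{theorem}\label{T1}
Let $k\ge 2$, $\nu>1$ and $2\le R\le P$. Suppose that $\alpha\in\mathbb R$, that $a\in\mathbb Z$ and $q\in\mathbb N$ are coprime, and put $T=1+P^k|\alpha-a/q|$. Then
\[
g_\nu(\alpha)\ll q^\eps\kappa(q)P(\log R)\Bigl(\frac{\log 2T}{T}\Bigr)^{1/2}+q^\eps P^{3/4}R^{1/2}(qT)^{1/8}.
\]
When $k\ge 3$, one also has
\[
g(\alpha)\ll q^\eps\kappa(q)P(\log R)T^{-1/k}+q^\eps P^{3/4}R^{1/2}(qT)^{1/8}.
\]
\end{theorem}

In \cite[Theorem 1.1]{BW}, which refines work of Vaughan and Wooley \cite[\S7]{VW}, these bounds appear with $\kappa(q)^{1/2}$ in place of $\kappa(q)$, and with larger logarithmic factors. When $\alpha=a/q$ and $q$ is prime, Drappeau and Shparlinski \cite[Theorem 1.3]{DS} have a bound with the corresponding term $P^{1+\eps}q^{-1/2}$, non-trivial for $q<P$. An analogous saving for sums over primes is due to Ren \cite{Ren}.

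We turn to mean values, our principal concern. Let $\grM(Q)$ be the set of $\alpha\in[0,1)$ such that $|q\alpha-a|\le QP^{-k}$ for some coprime integers $a$ and $q$ with $0\le a\le q\le Q$.

\begin{theorem}\label{T2}
Let $k\ge 3$ and $0<\omega<2$, and put
\[
v=\frac{8\omega}{2-\omega}\quad\text{and}\quad u_0=\max\{k+1,v\}.
\]
For each $\eps>0$ there is a number $\eta>0$ such that, for $2\le R\le P^\eta$, one has
\begin{equation}\label{1.1}
\int_{\grM(P^\omega)}|g(\alpha)|^{u_0}\d\alpha\ll P^{u_0-k+\eps}.
\end{equation}
Further, if $u>u_0$ and $0<\tau<(u-u_0)/\max\{k,v\}$, then there is a number $\eta>0$ such that, for $2\le R\le P^\eta$ and $1\le Q\le P^\omega$, one has
\begin{equation}\label{1.2}
\int_{\grM(P^\omega)}|g(\alpha)|^u\d\alpha\ll P^{u-k}\quad\text{and}\quad
\int_{\grM(P^\omega)\setminus\grM(Q)}|g(\alpha)|^u\d\alpha\ll P^{u-k}Q^{-\tau}.
\end{equation}
\end{theorem}

In this notation, \cite[Theorem 1.3]{BW} has in place of $u_0$ an even integer which is at least $k+3$ and exceeds $2v$. Its second assertion requires in addition that $v<2k$, and has $2k$ in place of $\max\{k,v\}$. The order $k+1$ was reached in \cite[Lemma 5.3]{BW} for arcs of height a power of $\log P$. For cubes, the sixth moment was treated in \cite{BW2001} for $\omega<2/5$, and in \cite{BW} for $\omega<6/11$. We may now take $\omega=6/7$, and even the fourth moment is available up to $\omega=2/3$. The case $\omega=1$ of the theorem deserves separate mention.

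\begin{corollary}\label{C3}
Let $k\ge 3$ and $u>\max\{k+1,8\}$. If $\eta>0$ is sufficiently small and $2\le R\le P^\eta$, then
\[
\int_{\grM(P)}|g(\alpha)|^u\d\alpha\ll P^{u-k}.
\]
\end{corollary}

Thus, when $k\ge 7$, smooth Weyl sums satisfy this bound in exactly the same range as classical Weyl sums. One expects the same to be true for $k=3,4,5,6$, but we have not proved this. For these exponents, Theorem \ref{T2} handles the moment of order $k+1$ up to $\omega=\frac23,\frac{10}{13},\frac67,\frac{14}{15}$, respectively.

In \S6 we dispense with smoothness. Throughout, $(c_x)$ denotes a sequence of complex numbers with $|c_x|\le 1$, and
\[
F(\alpha)=\sum_{1\le x\le P}c_xe(\alpha x^k).
\]

\begin{theorem}\label{T4}
Let $k\ge 3$ and $0<\omega<1$, and put $u_1=\max\{k+1,2\omega/(1-\omega)\}$. Then, uniformly in $(c_x)$, one has
\[
\int_{\grM(P^\omega)}|F(\alpha)|^{u_1}\d\alpha\ll P^{u_1-k+\eps}\quad\text{and}\quad
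\int_{\grM(P^\omega)}|F(\alpha)|^u\d\alpha\ll P^{u-k}\quad(u>u_1).
\]
\end{theorem}

This applies to $g(\alpha)$ for all $R$ with $2\le R\le P$. For $\omega\le 6/7$ it requires a lower moment than \cite[Theorem 1.3]{BW} does for smooth sums. The related restriction estimates of Bourgain \cite{Bou} and of Henriot and Hughes \cite{HH} are normalised in $\ell^2$, and concern moments of order exceeding $2k$.

Our final theorem marks the limits of such results.

\begin{theorem}\label{T5}
Let $k\ge 3$, $u\ge 1$, $0<\eta\le 1$ and $R=P^\eta$. If $Q$ is sufficiently large in terms of $k$ and $\eta$, and $Q\le P^{1/2}$, then
\[
\int_{\grM(2^kQ)\setminus\grM(Q)}|g(\alpha)|^u\d\alpha\gg P^{u-k}Q^{(k+1-u)/k-\eps}.
\]
\end{theorem}

Hence \eqref{1.1} fails for every order below $k+1$, however small $\omega$ may be. When $v\le k$, moreover, the range for $\tau$ in Theorem \ref{T2} is optimal except possibly for its endpoint.

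We describe the method in brief. First we extract from the variable of summation all primes dividing the denominator $q$. It is this step that is responsible for the threshold $k+1$. We then count the points at which the remaining sum is large. In \S\S2 and 3 we treat together all points with the same denominator, using the bilinear structure of smooth numbers. In \S4 we average over denominators by means of Dirichlet characters. These estimates are combined in \S5. Theorem \ref{T5} is proved in \S7, where we also record an application to Waring's problem.

The parameter $P$ is always large, and $p$ and $\pi$ denote primes. A statement containing $\eps$ is asserted for every $\eps>0$, so that its value may change from line to line. Implicit constants may depend on $\eps$ and on fixed parameters such as $k$, $u$, $\nu$, $\omega$ and $\tau$, but never on the coefficients. We write $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$, and $d\mid w^\infty$ when every prime factor of $d$ divides $w$. A dyadic number is one of $1,2,4,\ldots$.

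\section{A sharper major arc estimate}
We begin with terminology used throughout. A \emph{point} is a triple $\bfa=(q,a,\beta)$ in which $q\in\mathbb N$, $a$ is a reduced residue class modulo $q$, and $\beta\in\mathbb R$. With it we associate $\alpha=a/q+\beta$. Relative to a number $X\ge 1$, the \emph{height} of $\bfa$ is $q(1+X^k|\beta|)$, and we put
\[
F^*(\bfa)=\sum_{\substack{X/2<n\le X\\ (n,q)=1}}c_ne(\alpha n^k).
\]
A set of points is \emph{$X$-spaced} if $|\beta-\beta'|\ge X^{-k}$ for any two of its members $(q,a,\beta)$ and $(q,a,\beta')$. Such a set has $O(H^2)$ members of height at most $H$. We say that $(c_n)$ is of \emph{smooth type} if it is the indicator function of those integers in some interval whose prime factors all belong to some subset of $[2,R]$. The sequences
\[
c^{(d)}_n=c_{dn}1_{(n,d)=1}
\]
are then also of smooth type.

Given $w\in\mathbb N$, each natural number is uniquely of the form $dn$ with $d\mid w^\infty$ and $(n,w)=1$. Hence
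\begin{equation}\label{2.1}
F(\alpha)=\sum_{d\mid w^\infty}\sum_{j\ge 0}F_{d,j}(\alpha;w),\qquad
F_{d,j}(\alpha;w)=\sum_{\substack{X/2<n\le X\\ (n,w)=1}}c_{dn}e(d^k\alpha n^k),
\end{equation}
where $X=P/(2^jd)$. The terms with $X<1$ vanish. For fixed $\sigma>0$, an Euler product shows that
\begin{equation}\label{2.2}
\sum_{d\mid w^\infty}\sum_{j\ge 0}(2^jd)^{-\sigma}\ll w^\eps.
\end{equation}
Suppose that $\bfa=(q,a,\beta)$ is a point and $d\mid q^\infty$, and put $f=(q,d^k)$. Then $(n,q)=1$ if and only if $n$ is coprime to both $d$ and $q/f$. Thus
\begin{equation}\label{2.3}
F_{d,j}(\alpha;q)=F^*(\bfa_d),\quad\text{where}\quad \bfa_d=(q/f,\,ad^k/f,\,d^k\beta),
\end{equation}
and where $F^*$ is formed with $X=P/(2^jd)$ and the sequence $c^{(d)}$.

We make frequent use of the fact that the $k$-th power map has a kernel of order $O(q^\eps)$, both on $(\mathbb Z/q\mathbb Z)^\times$ and on its group of characters. We also recall that
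\begin{equation}\label{2.4}
e(y/q)=\frac1{\phi(q)}\sum_{\chi\bmod q}G(\overline\chi)\chi(y)\qquad((y,q)=1),
\end{equation}
where the Gauss sums satisfy $|G(\chi)|\le q^{1/2}$.

\begin{lemma}\label{L21}
Let $M\ge 1$, and let $I\subseteq[M/4,M]$ be an interval. Suppose that $r\mid w$, $b\in\mathbb Z$ and $\gamma\in\mathbb R$, and put $Y=r(1+M^k|\gamma|)$. Then
\[
\sum_{\substack{m\in I\\ (m,w)=1}}e\bigl((b/r+\gamma)m^k\bigr)=\frac1w\sum_{\substack{x=1\\ (x,w)=1}}^we(bx^k/r)\int_Ie(\gamma t^k)\d t+O(w^\eps Y^{1/2}).
\]
The integral is $O(M/(1+M^k|\gamma|))$. When $(b,r)=1$, the main term is $O(w^\eps MY^{-1/2})$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{Vau1997}, for $y>0$, $h\in\mathbb Z$ and $\xi\in\mathbb R$ one has
\begin{equation}\label{2.5}
\sum_{m\le y}e\bigl((h/r+\xi)m^k\bigr)=\frac1r\sum_{x=1}^re(hx^k/r)\int_0^ye(\xi t^k)\d t+O\bigl(r^{1/2+\eps}(1+y^k|\xi|)^{1/2}\bigr).
\end{equation}
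No coprimality condition is needed, as one sees on reducing $h/r$ to lowest terms. Take $h=bl^k$ and $\xi=\gamma l^k$. It follows that the sum of $e((b/r+\gamma)m^k)$ over the multiples $m$ of $l$ in $I$ is equal to $\int_Ie(\gamma t^k)\d t$ times the mean value of the periodic function $1_{l\mid x}e(bx^k/r)$, with an error $O(r^\eps Y^{1/2})$. Multiplying by $\mu(l)$ and summing over $l\mid w$, we obtain the asserted formula. The bound for the integral follows by partial integration. Finally, the reduced residues modulo $w$ are evenly distributed among those modulo $r$. When $(b,r)=1$, the mean of $e(bx^k/r)$ over the latter is $O(r^{\eps-1/2})$ by \eqref{2.4}, since only the characters with $\chi^k$ principal contribute.
\end{proof}

The next lemma starts from the factorisation and the application of Cauchy's inequality used in \cite{VW} and \cite{BW}, but departs from those sources in two ways. We keep the main terms together and exploit their positivity, rather than estimate each complete sum. Also, we treat many points at once by grouping them with the shorter variable, much as Heath-Brown \cite{HB1983} does in his work on Piatetski-Shapiro primes. When $\scS$ is a set of points with a common denominator $q$, write
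\[
\scE(U)=\sum\bigl(1+(X/U)^k|\beta n^k-\beta'n'^k|\bigr)^{-1},
\]
where the sum is over $\bfa,\bfa'\in\scS$ and $n,n'\in[U,2U)$ with
\begin{equation}\label{2.6}
(nn',q)=1\quad\text{and}\quad an^k\equiv a'n'^k\pmod q.
\end{equation}

\begin{lemma}\label{L22}
Let $(c_n)$ be of smooth type, let $T\ge 1$, and let $\scS$ be a set of $S\ge 1$ points with denominator $q$ and with $1+X^k|\beta|<2T$. Put $Z=(qT)^{1/2}/X$. Suppose that $K\ge 1$, $0<A\le 1$, $B>0$ and
\[
\scE(U)\le KS^2(AU+BU^2)\qquad(U\ge 1).
\]
Then
\[
\frac1{SX}\sum_{\bfa\in\scS}|F^*(\bfa)|\ll q^\eps K^{1/2}\bigl(B^{1/2}\log R+R^{1/2}(AZ)^{1/4}+R^{1/2}Z^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
We may suppose that $X\ge 4$, since otherwise $Z\gg 1$. Put $N=\max\{1,(A/Z)^{1/2}\}$, so that $N\le X^{1/2}\le X/2$. Multiply together the prime factors of an integer $x>X/2$, in increasing order, until the product first exceeds $N$. This shows that $x$ has a unique representation $x=\pi nm$ in which $N/\pi<n\le N$, the prime factors of $n$ are at most $\pi$, and those of $m$ are at least $\pi$. Remove the absolute values in $\sum|F^*(\bfa)|$ by inserting coefficients of modulus $1$, and divide $n$ into dyadic ranges. Then
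\[
\sum_{\bfa\in\scS}|F^*(\bfa)|\le\sum_{\substack{\pi\le R\\ \pi\nmid q}}\sum_U\Sigma(\pi,U),
\]
where $U$ runs over the dyadic numbers in $(N/(2\pi),N]$, and
\[
\Sigma(\pi,U)=\sum_{(m,q)=1}\biggl|\sum_{\bfa\in\scS}\sum_{\substack{U\le n<2U\\ (n,q)=1}}b(\bfa,n)1_{I_n}(m)e\bigl(\alpha(\pi nm)^k\bigr)\biggr|.
\]
Here $|b(\bfa,n)|\le 1$, and $I_n$ is a subinterval of $[M/4,M]$, with $M=X/(\pi U)$. We may suppose that $M\ge 1$.

Apply Cauchy's inequality to the sum over $m$, expand the square, and use Lemma \ref{L21} with $r=w=q$ and $\gamma=\pi^k(\beta n^k-\beta'n'^k)$. Since $M^k|\gamma|\ll T$, we find on reassembling the main terms that
\[
\Sigma(\pi,U)^2\ll M\bigl(\mathscr J+q^\eps S^2U^2(qT)^{1/2}\bigr),
\]
where
\[
\mathscr J=\int_{\mathbb R}\frac1q\sum_{\substack{x=1\\ (x,q)=1}}^q\biggl|\sum_{\bfa,n}b(\bfa,n)1_{I_n}(t)e\Bigl(\frac{an^k(\pi x)^k}q+\beta(\pi nt)^k\Bigr)\biggr|^2\d t.
\]
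Each residue $y$ modulo $q$ arises as $(\pi x)^k$ at most $O(q^\eps)$ times. At the cost of this factor we may replace $(\pi x)^k$ by $y$, and sum over all $y$. Orthogonality, together with the bound for the integral in Lemma \ref{L21}, now gives $\mathscr J\ll q^\eps M\scE(U)$. Hence
\[
\frac{\Sigma(\pi,U)}{SX}\ll q^\eps K^{1/2}\bigl(\pi^{-1}(A/U)^{1/2}+\pi^{-1}B^{1/2}+(UZ/\pi)^{1/2}\bigr).
\]
For each $\pi$ there are $O(\log\pi)$ values of $U$. The sum of the last bracket over $U$ and $\pi$ is therefore $O((AR/N)^{1/2}+B^{1/2}\log R+(NRZ)^{1/2})$, and the lemma follows from our choice of $N$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T1}]
First apply Lemma \ref{L22} to a single point, with $T'=1+X^k|\beta|$ in place of $T$. The weight in $\scE(U)$ is then at most $\min\{1,U/(T'|n-n'|)\}$. Given $n$, the condition \eqref{2.6} confines $n'$ to $O(q^\eps)$ classes modulo $q$. Thus
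\[
\scE(U)\ll q^\eps U\Bigl(1+\frac{U\log 2T'}{qT'}\Bigr).
\]
We may take $A=1$, and since the case $Z>1$ is trivial, we deduce that
\begin{equation}\label{2.7}
F^*(\bfa)\ll q^\eps X(\log R)\Bigl(\frac{\log 2T'}{qT'}\Bigr)^{1/2}+q^\eps X^{3/4}R^{1/2}(qT')^{1/8}.
\end{equation}

Now let $F$ be $g$ or $g_\nu$, and write $\beta=\alpha-a/q$, $q_d=q/(q,d^k)$ and $T_j=1+2^{-jk}P^k|\beta|$. By \eqref{2.1}, \eqref{2.2}, \eqref{2.3} and \eqref{2.7}, we have
\[
F(\alpha)\ll q^\eps P(\log R)\sum_{d\mid q^\infty}\frac1{dq_d^{1/2}}\sum_j2^{-j}\Bigl(\frac{\log 2T_j}{T_j}\Bigr)^{1/2}+q^\eps P^{3/4}R^{1/2}(qT)^{1/8}.
\]
The sum over $d$ is an Euler product. Suppose that $p^l$ exactly divides $q$, where $l=hk+i$ and $1\le i\le k$. The factor at $p$ is
\[
\sum_{s=0}^hp^{-s-(l-sk)/2}+\sum_{s>h}p^{-s}\le(h+1)p^{-h-i/2}+2p^{-h-1}\le(l+2)\kappa(p^l).
\]
The sum over $d$ is therefore $O(q^\eps\kappa(q))$. For $g_\nu$, only those $j$ with $2^j<\nu$ occur, and then $T_j\asymp T$. For $g$, when $k\ge 3$, the sum over $j$ is
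\[
\ll\sum_{j\ge 0}2^{-j}\min\{1,2^{jk}/T\}^{2/5}\ll T^{-1/k}.
\]
Both conclusions follow.
\end{proof}

\section{Large values with a common denominator}
In order to apply Lemma \ref{L22} to many points, we must count coincidences among the products of an arbitrary set with an interval. For prime moduli this was done by Banks and Shparlinski \cite{BS}. The idea, which is to compare an interval of length $h$ with one of length $h^2$, goes back to Heath-Brown's work \cite{HB1979} on Dirichlet polynomials. We need a version with a general modulus and a real parameter.

\begin{lemma}\label{L31}
Let $T\ge 1$, and let $\scS$ be an $X$-spaced set of $S\ge 1$ points with denominator $q$. Suppose that the numbers $\beta$ all have the same sign and satisfy $T\le 1+X^k|\beta|<2T$. Put $H=qT$. Then for $U\ge 1$ one has
\[
\scE(U)\ll H^\eps\bigl(SU+S^{7/4}UH^{-1/4}+S^2U^2H^{-1}\bigr).
\]
\end{lemma}

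\begin{proof}
Put $\theta=\log(1+X^k|\beta|)$, define $\theta'$ likewise, and write $\Delta=\theta-\theta'+k\log(n/n')$. Let
\[
E(V)=\sum\max\{0,1-T|\Delta|\},
\]
the sum being over $\bfa,\bfa'\in\scS$ and $1\le n,n'\le V$ subject to \eqref{2.6}. Distinct points with the same $a$ have $|\theta-\theta'|\ge 1/(2T)$, so that $E(1)\ll S$.

When $U\le n,n'<2U$, the numbers ${\rm e}^\theta(n/U)^k$ and ${\rm e}^{\theta'}(n'/U)^k$ are at least $T$, whence
\[
(X/U)^k|\beta n^k-\beta'n'^k|\ge T|\Delta|-2^k.
\]
Let $r(b,i)$ count the pairs $(\bfa,n)$ with $U\le n<2U$, $(n,q)=1$, $an^k\equiv b\pmod q$ and $\lfloor 2T(\theta+k\log n)\rfloor=i$. Only $O(T)$ consecutive values of $i$ occur, and so
\begin{equation}\label{3.1}
\scE(U)\ll\sum_b\sum_{i,i'}\frac{r(b,i)r(b,i')}{1+|i-i'|}\ll(\log 2T)\sum_{b,i}r(b,i)^2\ll(\log 2T)E(2U).
\end{equation}

Next we show that
\begin{equation}\label{3.2}
E(h)^2\ll h^\eps SE(h^2)\qquad(h\ge 1).
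\end{equation}
On the group $(\mathbb Z/q\mathbb Z)^\times\times\mathbb R$, let $\Psi$ be the sum over $\bfa\in\scS$ of the indicator functions of $\{a\}\times[\theta,\theta+1/T]$. Let $L_V$ be the sum of the operators of translation by $(n^k,k\log n)$, for $n\le V$ with $(n,q)=1$. Then $E(V)=T\|L_V\Psi\|_2^2$. Since $L_h$ commutes with its adjoint, we have
\[
\|L_h\Psi\|_2^2\le\|\Psi\|_2\|L_h^*L_h\Psi\|_2=\|\Psi\|_2\|L_h^2\Psi\|_2.
\]
The divisor bound shows that $0\le L_h^2\Psi\ll h^\eps L_{h^2}\Psi$ pointwise, and \eqref{3.2} follows.

For dyadic $h$, let $E_0(h)$ be the part of $E(h)$ in which $(n,n')=1$ and $\max\{n,n'\}>h/2$. On removing common factors, we see that
\[
E(V)\le\sum_{h<2V}(2V/h)E_0(h).
\]
Fix $\bfa$ and $\bfa'$. In a non-zero term of $E_0(h)$, the fraction $n/n'$ lies in one of $O(q^\eps)$ classes modulo $q$, and its logarithm lies in a fixed interval of length $1/T$. If $n_1/n_1'$ and $n_2/n_2'$ are distinct fractions in the same class, then $n_1n_2'$ and $n_2n_1'$ are distinct, congruent modulo $q$, and at most $h^2$. The logarithms of the two fractions therefore differ by at least $q/h^2$. Hence
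\begin{equation}\label{3.3}
E_0(h)\ll H^\eps S^2(1+h^2/H).
\end{equation}
Let $\lambda$ be the maximum of $E_0(h)/(Sh)$ over dyadic $h\le H^{1/2}$, and note that $\lambda\ge 1$. Using \eqref{3.3} for the larger values of $h$, we obtain
\begin{equation}\label{3.4}
E(V)\ll H^\eps(\lambda SV+S^2V^2/H)\qquad(V\ge 1).
\end{equation}
Now let $h$ be a value at which the maximum is attained. Then \eqref{3.3} gives $h\ll H^\eps S/\lambda$. Since $\lambda Sh\le E(h)$, it follows from \eqref{3.2} and \eqref{3.4} that
\[
\lambda^2\ll H^\eps(\lambda+Sh^2/H)\ll H^\eps\bigl(\lambda+S^3/(\lambda^2H)\bigr).
\]
Thus $\lambda\ll H^\eps(1+S^{3/4}H^{-1/4})$, and the lemma follows from \eqref{3.1} and \eqref{3.4}.
\end{proof}

\begin{lemma}\label{L32}
Let $(c_n)$ be of smooth type, and let $H\ge 1$. Suppose that $|F^*(\bfa)|\ge\delta X$ on an $X$-spaced set of $S\ge 1$ points with heights in $[H,2H)$. Put $Z=H^{1/2}/X$ and $S_0=\max\{1,S/H\}$. Then
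\[
\delta\ll H^\eps R^{1/2}\bigl(H^{-1/2}+Z^{1/2}+(Z/S_0)^{1/4}+Z^{1/4}S^{-1/16}\bigr).
\]
\end{lemma}

\begin{proof}
The denominators are less than $2H$, so there is a subset of $S_1\ge S_0/4$ points sharing a denominator $q$ and a sign of $\beta$. Lemma \ref{L31} applies to this subset with $T=\max\{1,H/q\}$, and $H\le qT<2H$. We may therefore use Lemma \ref{L22} with $K\ll H^\eps$, $B=1/H$ and
\[
A=\max\{S_1^{-1},(S_1H)^{-1/4}\}\ll S_0^{-1}+S^{-1/4}.\qedhere
\]
\end{proof}

\section{An auxiliary large sieve estimate}
We now average over denominators. As in the proof of the Barban--Davenport--Halberstam theorem, we sort characters by conductor. The large conductors will be estimated in mean square, and the small ones in the fourth moment. The coefficients in this section are arbitrary.

\begin{lemma}\label{L41}
Let $\delta>0$ and $H\ge 1$. If $|F^*(\bfa)|\ge\delta X$ on an $X$-spaced set $\scS$ of $S$ points of height at most $H$, then
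\[
S\ll H^\eps(\delta^{-4}+\delta^{-2}H^2X^{-1}).
\]
\end{lemma}

\begin{proof}
After a dyadic dissection, we may suppose that $Q\le q<2Q$ throughout $\scS$, where $1\le Q\le H$. Put $T=H/Q$ and $B=2TX^{-k}$, so that $|\beta|\le B/2$.

Consider coefficients $b_n$ with $|b_n|\le 1$ that are supported on $(X/2,X]$. Gallagher's lemma \cite[Lemma 1]{Gal} states that
\[
\int_{-B}^B\Bigl|\sum_nb_n\psi(n)e(\beta n^k)\Bigr|^2\d\beta\ll B^2\int_{\mathbb R}\Bigl|\sum_{y<n^k\le y+1/(2B)}b_n\psi(n)\Bigr|^2\d y.
\]
On the right, $n$ is confined to an interval of length $O(X/T)$. By the large sieve \cite[Theorem 7.13]{IK}, the sum of that integrand over the primitive characters $\psi$ of modulus less than $2Y$ is $\ll(Y^2+X/T)\sum|b_n|^2$, the last sum being over the same interval. Thus, for $Y\ge 1$,
\begin{equation}\label{4.1}
\sum_{r<2Y}\ \sum_{\substack{\psi\bmod r\\ \text{primitive}}}X^k\int_{-B}^B\Bigl|\sum_nb_n\psi(n)e(\beta n^k)\Bigr|^2\d\beta\ll(Y^2T+X)X.
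\end{equation}

By \eqref{2.4}, we have
\[
F^*(\bfa)=\frac1{\phi(q)}\sum_{\chi\bmod q}G(\overline\chi)\chi(a)C(\chi^k,\beta),\qquad C(\psi,\beta)=\sum_{X/2<n\le X}c_n\psi(n)e(\beta n^k).
\]
For dyadic $Y<2Q$, let $\mathscr X_q$ be the set of characters modulo $q$ with conductor in $[Y,2Y)$, and let $F_Y(\bfa)$ be the contribution of those $\chi$ with $\chi^k\in\mathscr X_q$. By orthogonality,
\begin{equation}\label{4.2}
\sum_{\substack{a=1\\ (a,q)=1}}^q|F_Y(q,a,\beta)|^2\ll q^\eps\sum_{\psi\in\mathscr X_q}|C(\psi,\beta)|^2.
\end{equation}
The function $X^{-k}\partial F_Y/\partial\beta$ is a constant multiple of $F_Y$ formed with the coefficients $c_n(n/X)^k$. We pass from points to integrals by means of the elementary inequality
\[
|\Phi(\beta)|^2\ll X^k\int_\beta^{\beta+X^{-k}}\bigl(|\Phi(\gamma)|^2+X^{-2k}|\Phi'(\gamma)|^2\bigr)\d\gamma.
\]
If $\psi\in\mathscr X_q$ is induced by the primitive character $\psi^*$ modulo $r$, and $q=rl$, then $l<2Q/Y$ and $\psi(n)=\psi^*(n)1_{(n,l)=1}$. Applying \eqref{4.2}, and then \eqref{4.1} for each $l$, we conclude that
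\begin{equation}\label{4.3}
\sum_{\bfa\in\scS}|F_Y(\bfa)|^2\ll H^\eps(Q/Y)(Y^2T+X)X.
\end{equation}

When $Y^2T\ge X$, the right hand side of \eqref{4.3} is $O(H^{2+\eps}X)$. Suppose instead that $Y^2T<X$. The set $\mathscr X_q$ has $O(q^\eps Y)$ elements. By orthogonality modulo $r$, those of a given conductor $r$ contribute at most $(X+r)X\ll X^2$ to $\sum|C(\psi,\beta)|^2$. Hence Cauchy's inequality gives $|F_Y(\bfa)|^2\ll H^\eps X^2Y/Q$, and \eqref{4.3} then yields
\[
\sum_{\bfa\in\scS}|F_Y(\bfa)|^4\ll H^\eps X^4.
\]
At each point of $\scS$, one has $|F_Y(\bfa)|\gg\delta X/\log 2H$ for one of the $O(\log 2H)$ values of $Y$. The lemma follows.
\end{proof}

\section{Mean values of smooth Weyl sums}
Henceforth $k\ge 3$. Our large values estimates will be cast in the shape
\begin{equation}\label{5.1}
S\delta^u\ll P^\eps\bigl(1+(H^{1/\omega}/X)^{u/2}\bigr).
\end{equation}
We say that a sequence \emph{satisfies} \eqref{5.1} if this bound holds whenever $1\le X\le P$, $1\le H\le 4P^\omega$, $0<\delta\le 1$, and $|F^*(\bfa)|\ge\delta X$ on an $X$-spaced set of $S$ points of height at most $H$. The following lemma removes the coprimality condition in $F^*$.

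\begin{lemma}\label{L51}
Let $u\ge k+1$ and $0<\omega\le 2$. If the sequences $c^{(d)}$ satisfy \eqref{5.1} uniformly in $d$, then
\[
\int_{\grM(P^\omega)}|F(\alpha)|^u\d\alpha\ll P^{u-k+\eps}.
\]
\end{lemma}

\begin{proof}
Consider an $X$-spaced set of points of height at most $H$. Its members with $|F^*(\bfa)|\le X/H$ contribute $O(X^u)$ to $\sum|F^*(\bfa)|^u$. A dyadic dissection of the remaining values therefore gives
\begin{equation}\label{5.2}
\sum_{\bfa}|F^*(\bfa)|^u\ll P^\eps\bigl(X^u+(H^{1/\omega}X)^{u/2}\bigr).
\end{equation}

Put $Q=P^\omega$. Cut each major arc into intervals of length $P^{-k}$, the last possibly shorter, choose a maximum of $|F|$ in the closure of each, and separate alternate intervals. In this way we obtain a $P$-spaced set $\scS$ of points with $q(1+P^k|\beta|)\le 2Q$ for which
\[
\int_{\grM(Q)}|F(\alpha)|^u\d\alpha\ll P^{-k}\sum_{\bfa\in\scS}|F(\alpha)|^u.
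\]
By \eqref{2.2}, the decomposition \eqref{2.1} with $w=q$ has $O(P^\eps)$ non-zero terms. By H\"older's inequality, it is therefore enough to show, for all $d$ and $j$ with $D=2^jd\le P$, that
\begin{equation}\label{5.3}
\sum_{\substack{\bfa\in\scS\\ d\mid q^\infty}}|F_{d,j}(\alpha;q)|^u\ll P^{u+\eps}D^{-1}.
\end{equation}

Put $X=P/D$. Divide the points in \eqref{5.3} into $O(P^\eps)$ classes according to the divisor $f=(q,d^k)$ of $d^k$, and the dyadic number $T$ with $T\le 1+P^k|\beta|<2T$. Fix one class, and put $t=\min\{T,2^{jk}\}$ and $V=ft$. Note that $V\le D^k$. Relative to $X$, the point $\bfa_d$ in \eqref{2.3} has height
\[
\frac qf(1+2^{-jk}P^k|\beta|)\le\frac{2q}{ft}(1+P^k|\beta|)\le\frac{4Q}V.
\]
The first two entries of $\bfa_d$ determine $q$, and leave at most $f$ possibilities for $a$. If $d^k\beta$ is confined to an interval of length $X^{-k}$, then $\beta$ is confined to one of length $2^{jk}P^{-k}$. Since also $|\beta|<2TP^{-k}$, there are $O(t)$ possibilities for $\beta$. It follows that the points $\bfa_d$, counted with multiplicity, can be divided into $O(V)$ sets that are $X$-spaced. By \eqref{5.2}, the class contributes to \eqref{5.3} an amount
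\[
\ll P^\eps\bigl(VX^u+V^{1-u/(2\omega)}(PX)^{u/2}\bigr)\ll P^{u+\eps}(D^{k-u}+D^{-u/2}),
\]
because $u\ge 4\ge 2\omega$. As $u\ge k+1$, this proves \eqref{5.3}.
\end{proof}

In the rest of this section, a statement involving $\eps$ and $R$ is asserted for $2\le R\le P^\eta$, with $\eta>0$ sufficiently small in terms of $\eps$ and the fixed parameters.

\begin{lemma}\label{L52}
Let $u\ge 4$. Sequences of smooth type satisfy \eqref{5.1} with $\omega=2u/(u+8)$.
\end{lemma}

\begin{proof}
The right hand side of \eqref{5.1} increases with $H$, so by a dyadic dissection we may suppose that all heights lie in $[H,2H)$. Put $Z=H^{1/2}/X$ and $W=HZ^{u/4}$, so that $W^2=(H^{1/\omega}/X)^{u/2}$. There is nothing to prove if $S\ll P^\eps\delta^{-4}$. By Lemma \ref{L41}, we may therefore suppose that
\begin{equation}\label{5.4}
S\delta^2\ll P^\eps H^2/X.
\end{equation}
We distinguish four cases, according to the largest term in Lemma \ref{L32}.

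If $\delta\ll P^\eps H^{-1/2}$, then $S\delta^u\ll P^\eps$, because $S\ll H^2$. If $\delta\ll P^\eps Z^{1/2}$, then \eqref{5.4} gives
\[
S\delta^u\ll P^\eps H^{3/2}Z^{u/2}\le P^\eps W^2.
\]
If $\delta\ll P^\eps(Z/S_0)^{1/4}$, then $S\delta^u\ll P^\eps SS_0^{-1}Z^{u/4}\le P^\eps W$, which is also acceptable.

In the remaining case, $S\delta^{16}\ll P^\eps Z^4$. When $u\ge 16$, we raise this to the power $u/16$ and obtain $S\delta^u\ll P^\eps Z^{u/4}\le P^\eps W$. When $u<16$, we take its geometric mean with \eqref{5.4}, with respective weights $(u-2)/14$ and $(16-u)/14$. This yields
\[
S\delta^u\ll P^\eps H^2X^{-(3u+8)/14}\le P^\eps(H^{1/\omega}/X)^{2\omega},
\]
since $(3u+8)(u+8)-56u=3(u-4)^2+16>0$. As $2\omega\le u/2$, the bound \eqref{5.1} follows once more.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T2}]
We have $u_0\ge k+1$ and $\omega\le 2u_0/(u_0+8)$, so \eqref{1.1} follows from Lemmata \ref{L51} and \ref{L52}. Put $\grN(Q)=\grM(Q)\setminus\grM(Q/2)$, noting that $\grM(Q)$ is empty for $Q<1$. By dyadic summation, both bounds in \eqref{1.2} will follow once we show that
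\begin{equation}\label{5.5}
\int_{\grN(Q)}|g(\alpha)|^u\d\alpha\ll P^{u-k}Q^{-\tau}\qquad(1\le Q\le P^\omega).
\end{equation}
Each $\alpha\in\grN(Q)$ has an approximation $a/q$ with $Q/2<qT\le 2Q$, in the notation of Theorem \ref{T1}.

Suppose first that $P^{1/10}<Q\le P^\omega$. Then $(Q/P^2)^{1/8}\le Q^{-1/v}$, so Theorem \ref{T1} gives
\[
g(\alpha)\ll P^{1+\eps}Q^{-1/\max\{k,v\}}.
\]
We apply this to $u-u_0$ of the factors, and deduce \eqref{5.5} from \eqref{1.1}.

Next suppose that $(\log P)^A<Q\le P^{1/10}$, where $A$ is large. The definition of $\kappa$ shows that $\sum_{l\ge 1}p^l\kappa(p^l)^{k+1}\ll 1/p$, whence $\sum_{q\le 2Q}q\kappa(q)^{k+1}\ll Q^\eps$. With $T=1+P^k|\beta|$, we also have $\int_{\mathbb R}T^{-1-1/k}\d\beta\ll P^{-k}$ and $\kappa(q)T^{-1/k}\ll(qT)^{-1/k}$. Consequently,
\begin{equation}\label{5.6}
\sum_qq\int_{Q/2<qT\le 2Q}\bigl(\kappa(q)T^{-1/k}\bigr)^u\d\beta\ll P^{-k}Q^{\eps-(u-k-1)/k},
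\end{equation}
and this holds for every $Q\ge 1$. When $\eta\le 1/20$, the second term in Theorem \ref{T1} is $O(P^{4/5})$ in the present range, and hence $O(PQ^{-2})$. Since $\grN(Q)$ has measure $O(Q^2P^{-k})$, we obtain
\[
\int_{\grN(Q)}|g(\alpha)|^u\d\alpha\ll P^{u-k}\bigl((\log P)^uQ^{\eps-(u-k-1)/k}+Q^{2-2u}\bigr).
\]
But $\tau<(u-k-1)/k$, so \eqref{5.5} holds if $A$ is sufficiently large.

Finally, \cite[Lemma 5.3]{BW} asserts that when $k\ge 3$, $u>k+1$, $2\le R\le P^{1/2}$ and $1\le Q\le(\log P)^A$, the integral in \eqref{5.5} is $O(P^{u-k}Q^{\eps-(u-k-1)/k})$. This completes the proof.
\end{proof}

\section{Mean values with arbitrary coefficients}
In place of \S3 we now use the Hal\'asz--Montgomery method, in the form given to it by Bourgain \cite{Bou}. The coprimality conditions give the kernel square root decay, and so we obtain the exponent $4$ where one would otherwise have $2k$. Coprimality is put to a related use in \cite[\S3]{CD}.

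\begin{lemma}\label{L61}
Let $0<\delta\le 1\le A$, and suppose that $B=A\delta^{-2}\le X^{2/3}$. Let $\alpha_1,\ldots,\alpha_S$ be $X^{-k}$-separated modulo $1$, let $w_1,\ldots,w_S\in\mathbb N$, and suppose that
\[
\biggl|\sum_{\substack{X/2<n\le X\\ (n,w_i)=1}}c_ne(\alpha_in^k)\biggr|\ge\delta X\qquad(1\le i\le S).
\]
Let $K_{ij}$ be the sum of $e((\alpha_i-\alpha_j)n^k)$ over $X/2<n\le X$ with $(n,w_iw_j)=1$. Suppose that whenever $|K_{ij}|>\frac12\delta^2X$, there is a natural number $r$ with
\[
|K_{ij}|\le AX\bigl(r+X^k\|r(\alpha_i-\alpha_j)\|\bigr)^{-1/2}.
\]
Then $S\ll B^{2+\eps}$.
\end{lemma}

\begin{proof}
Put $N=X^k$. Since $S\le N$, we may suppose that $X$ is large. Sum the lower bounds over $i$, insert coefficients of modulus $1$, and apply Cauchy's inequality to the sum over $n$. This gives $\delta^2S^2X\le\sum_{i,j}|K_{ij}|$. Let $\mathscr N(Y)$ be the number of triples $(i,j,r)$ with $r\le Y$ and $\|r(\alpha_i-\alpha_j)\|\le Y/N$. On discarding the terms with $|K_{ij}|\le\frac12\delta^2X$, we find that
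\[
S^2\ll B\sum_YY^{-1/2}\mathscr N(Y),
\]
the sum being over dyadic $Y\le 8B^2$.

Put $\Theta(n)=\sum_ie(\alpha_in)$, and let $d_Y(n)$ count the divisors of $n$ up to $Y$. By means of the Fej\'er kernel, we see that
\[
\mathscr N(Y)\ll\frac YN\sum_{r\le Y}\sum_{|h|\le N/Y}|\Theta(rh)|^2\ll\frac{Y^2S^2}N+\frac YN\sum_{1\le n\le N}d_Y(n)|\Theta(n)|^2.
\]
We have $|\Theta(n)|\le S$, and the dual form of the large sieve \cite[Theorem 7.7]{IK} gives $\sum_{n\le N}|\Theta(n)|^2\ll NS$. Also, for each fixed $J\in\mathbb N$,
\[
\sum_{n\le N}d_Y(n)^J\le N\sum_{r_1,\ldots,r_J\le Y}[r_1,\ldots,r_J]^{-1}\ll NY^\eps.
\]
H\"older's inequality, with $J$ large, therefore shows that $\mathscr N(Y)\ll Y^2S^2/N+(YS)^{1+\eps}$. Hence
\[
S^2\ll B^4S^2/N+B^{2+\eps}S^{1+\eps}.
\]
Since $B^4/N\le X^{-1/3}$, the first term on the right can be absorbed, and the lemma follows.
\end{proof}

\begin{lemma}\label{L62}
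Let $u\ge 4$. Every sequence with $|c_n|\le 1$ satisfies \eqref{5.1} with $\omega=u/(u+2)$.
\end{lemma}

\begin{proof}
Denote the points by $(q_i,a_i,\beta_i)$, and take $w_i=q_i$. Let $r$ be the reduced denominator of $a_i/q_i-a_j/q_j$, and put $Y=r(1+X^k|\beta_i-\beta_j|)$. Then $Y\le H^2$, and Lemma \ref{L21} supplies a number $A$ with $1\le A\ll H^\eps$ for which
\begin{equation}\label{6.1}
|K_{ij}|\le A\max\{XY^{-1/2},H\}.
\end{equation}
If $\delta^2<2AH/X$, then Lemma \ref{L41} gives
\[
S\delta^u\ll P^\eps\bigl(1+H^2X^{-1}(H/X)^{(u-2)/2}\bigr),
\]
which is \eqref{5.1}. If $\delta^2<1/H$, then $S\ll H^2\le\delta^{-4}$, which suffices.

Otherwise $H\le X$ and $\delta^4\ge 1/X$. We may suppose that $X$ is large, and then $A\delta^{-2}\le X^{2/3}$. If $a_i/q_i$ and $a_j/q_j$ are distinct modulo $1$, then
\[
\|\alpha_i-\alpha_j\|\ge(1-2H^2X^{-k})/(q_iq_j)\ge X^{-k}.
\]
Points with the same fraction are separated by hypothesis. In view of \eqref{6.1}, Lemma \ref{L61} applies and gives $S\ll P^\eps\delta^{-4}$.
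\end{proof}

It remains to remove the factor $P^\eps$. For this we prove a bound valid on the whole unit interval. The denominators of the major arcs are now too large to be used in \eqref{2.1}, and we replace them by denominators of differences. These are found by the ball-growing procedure familiar in graph theory (see \cite{Awe}).

\begin{lemma}\label{L63}
For each $\sigma>0$ there is a number $c>0$ such that, when $P^{-c}\le\delta\le 1$, the set of $\alpha\in[0,1)$ with $|F(\alpha)|\ge\delta P$ has measure $O(\delta^{-k-1-\sigma}P^{-k})$.
\end{lemma}

\begin{proof}
Fix $J\in\mathbb N$ with $(k+1+\sigma)(1-1/J)>k+1$, and take $c$ small in terms of $k$ and $J$. We may suppose that $\delta$ is small. It suffices to derive a contradiction from the assumption that the set contains $S=\lceil\delta^{-k-1-\sigma}\rceil$ numbers that are $P^{-k}$-separated modulo $1$.

Put $\Lambda=\delta^{-9k}$. Join two of these numbers $\alpha,\alpha'$ by an edge if $\|r(\alpha-\alpha')\|\le\Lambda P^{-k}$ for some natural number $r\le\Lambda$. Choose a vertex, and let $\mathscr B_i$ be the ball of radius $i$ about it in this graph. For some $i<J$ one has $|\mathscr B_{i+1}|\le S^{1/J}|\mathscr B_i|$. Call $\mathscr B_i$ a cluster, delete $\mathscr B_{i+1}$, and repeat with the graph that remains. The clusters so obtained contain at least $S^{1-1/J}$ vertices in all, and no edge joins two different clusters. If $\alpha$ belongs to the cluster with centre $\xi$, then by following a path from $\xi$ we may write
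\begin{equation}\label{6.2}
\alpha=\xi+b_\alpha/w_\alpha+\gamma_\alpha,\quad\text{with}\quad b_\alpha\in\mathbb Z,\quad w_\alpha\le\Lambda^J,\quad|\gamma_\alpha|\le J\Lambda P^{-k}.
\end{equation}
In particular, factors $w_\alpha^\eps$ may be replaced by $\delta^{-\eps}$.

Apply \eqref{2.1} with $w=w_\alpha$, and write $D=2^jd$. By \eqref{2.2}, for some $d$ and $j$ we have $|F_{d,j}(\alpha;w_\alpha)|\gg\delta^{1+\eps}D^{-\eps}P$. The trivial bound $P/D$ then shows that $D\le\delta^{-2}$. Thus, putting $\delta_1=\delta^{1+\eps}$ with a new value of $\eps$, we have
\begin{equation}\label{6.3}
|F_{d,j}(\alpha;w_\alpha)|\ge\delta_1P\quad\text{and}\quad D\le 1/\delta_1.
\end{equation}

Fix $d$ and $j$, put $X=P/D$, and consider those $\alpha$ in the clusters for which \eqref{6.3} holds. Under multiplication by $d^k$ modulo $1$, the inverse image of an interval of length $X^{-k}$ consists of $d^k$ intervals of length $2^{jk}P^{-k}$. The numbers $d^k\alpha$ can therefore be divided into $O(D^k)$ sets that are $X^{-k}$-separated. We claim that Lemma \ref{L61} applies to each set, with the moduli $w_\alpha$, with $\delta_1D$ in place of $\delta$, and with $A\ll\delta^{-\eps}$. The condition on $B$ holds because $c$ is small. Let $K$ be the kernel associated with a pair $\alpha,\alpha'$.

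If $\alpha$ and $\alpha'$ belong to the same cluster, then by \eqref{6.2} we have $d^k(\alpha-\alpha')=b/r+\gamma$, where $(b,r)=1$, $r\mid w_\alpha w_{\alpha'}$ and $Y=r(1+X^k|\gamma|)\ll\Lambda^{2J+1}$. Thus $Y\le X$, and Lemma \ref{L21} gives $K\ll\delta^{-\eps}XY^{-1/2}$, as required.

Suppose that they belong to different clusters, and that $|K|>\frac12\delta_1^2X$. By M\"obius inversion, there are $l\mid w_\alpha w_{\alpha'}$ and $M\le X/l$ such that, with $\theta=(dl)^k(\alpha-\alpha')$, one has
\[
\Bigl|\sum_{m\le M}e(\theta m^k)\Bigr|\ge\delta^3X.
\]
Hence $l\le\delta^{-3}$ and $M\ge\delta^5P$. Choose coprime $b$ and $r$ with $1\le r\le M^{k-1}$ and $|r\theta-b|\le M^{1-k}$. If $r>M$, then Weyl's inequality \cite[Lemma 2.4]{Vau1997} bounds the sum by $O(M^{1-2^{1-k}+\eps})$, which is impossible for small $c$. So $r\le M$. By \eqref{2.5} and the bound $O(r^{1-1/k})$ for the complete sum \cite[Theorem 4.2]{Vau1997}, we then have
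\[
\delta^3M\ll M(r+M^k|r\theta-b|)^{-1/k}+M^{1/2+\eps}.
\]
It follows that $r+M^k|r\theta-b|\le\delta^{-4k}$. But now $r'=r(dl)^k$ satisfies $r'\le\Lambda$ and $\|r'(\alpha-\alpha')\|\le\Lambda P^{-k}$, so that an edge joins the two clusters. This contradiction proves the claim.

Summing the bound of Lemma \ref{L61} over all of our sets, and recalling that $k\ge 3$, we obtain
\[
S^{1-1/J}\ll\delta^{-\eps}\sum_{\substack{d,j\\ D\le 1/\delta_1}}D^k(\delta D)^{-4}\ll\delta^{-k-1-\eps}.
\]
When $\eps$ and then $\delta$ are sufficiently small, this contradicts the choice of $S$ and $J$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T4}]
Since $\omega\le u_1/(u_1+2)$, the first bound follows from Lemmata \ref{L51} and \ref{L62}. Suppose that $u>u_1$, and apply Lemma \ref{L63} with $\sigma=(u-k-1)/2$. A dyadic summation over $\delta$ shows that the set on which $|F(\alpha)|\ge P^{1-c}$ contributes $O(P^{u-k})$. By the first bound, the rest of $\grM(P^\omega)$ contributes $O(P^{u-k-c(u-u_1)+\eps})$.
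\end{proof}

\section{Lower bounds, and an application to Waring's problem}
The obstruction below order $k+1$ comes from denominators that are $k$-th powers. It can be detected without an asymptotic formula for $g(\alpha)$.

\begin{proof}[The proof of Theorem \ref{T5}]
Here implicit constants may depend on $\eta$. Put $D=Q^{1/k}$ and $J=\lceil 1/\eta\rceil$, and let $d$ be a product of $J$ distinct primes from $(D^{1/J},(2D)^{1/J}]$. There are $\gg D^{1-\eps}$ such numbers, and each belongs to $\scA(2D,R)$ and exceeds $D$. Since $d$ is squarefree, the Ramanujan sum modulo $d^k$ at $x^k$ is $\phi(d^k)$ when $d\mid x$, and is $0$ otherwise. Thus
\[
\sum_{\substack{a=1\\ (a,d)=1}}^{d^k}g(ad^{-k}+\beta)=\phi(d^k)\sum_{y\in\scA(P/d,R)}e\bigl(\beta(dy)^k\bigr).
\]
By Dickman's theorem, the last sum has $\gg P/d$ terms. When $|\beta|\le\frac16P^{-k}$, each has real part at least $\frac12$. H\"older's inequality therefore shows that the intervals $|\alpha-ad^{-k}|\le\frac16P^{-k}$ with $(a,d)=1$ contribute $\gg\phi(d^k)d^{-u}P^{u-k}$ to the $u$-th moment. The arcs comprising $\grM(2^kQ)$ are disjoint, and $Q<d^k\le 2^kQ$. Hence these intervals are disjoint and lie in $\grM(2^kQ)\setminus\grM(Q)$. It remains only to sum over $d$.
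\end{proof}

We close with the major arcs in Waring's problem, where $k+2$ smooth variables now suffice in place of the $2\lfloor k/2\rfloor+5$ required in \cite{BW}. Let $\rho$ denote Dickman's function, and write
\[
S(q,a)=\sum_{x=1}^qe(ax^k/q),\qquad\mathfrak S(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\ (a,q)=1}}^q\bigl(q^{-1}S(q,a)\bigr)^se(-an/q).
\]

\begin{theorem}
Let $k\ge 3$, let $s\ge k+2$ be an integer, and let $0<\omega<2s/(s+8)$. Fix a sufficiently small $\eta>0$, and put $P=n^{1/k}$ and $R=P^\eta$. Then, as $n\to\infty$,
\[
\int_{\grM(P^\omega)}g(\alpha)^se(-n\alpha)\d\alpha=\Bigl(\rho(1/\eta)^s\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\mathfrak S(n)+o(1)\Bigr)n^{s/k-1}.
\]
\end{theorem}

\begin{proof}
Fix a large number $Q$. By Theorem \ref{T2}, the set $\grM(P^\omega)\setminus\grM(Q)$ contributes $O(P^{s-k}Q^{-\tau})$ for some $\tau>0$. Uniformly on $\grM(Q)$, it follows from \cite[Lemma 5.4]{Vau1989} that
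\[
g(a/q+\beta)=\rho(1/\eta)q^{-1}S(q,a)\int_0^Pe(\beta t^k)\d t+o(P).
\]
The main term here is $O(P\kappa(q)(1+P^k|\beta|)^{-1/k})$, by \cite[Lemmata 4.3--4.5]{Vau1997}. Hence \eqref{5.6} shows that the singular series and singular integral converge absolutely, and can be completed with an error $O(P^{s-k}Q^{\eps-1/k})$. The complete singular integral is $\Gamma(1+1/k)^s\Gamma(s/k)^{-1}n^{s/k-1}$. We let $n$, and then $Q$, tend to infinity.
\end{proof}

\end{document}
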